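\documentclass[english]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\dz}{\,{\rm d}z}
\newcommand{\dtau}{\,{\rm d}\tau}
\newcommand{\dmu}{\,{\rm d}\mu}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\osc}{osc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
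\newtheorem{remark}[proposition]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Carleson-type removability for $p$-parabolic systems]{Carleson-type removability for $p$-parabolic systems\\ in the full range $1<p<\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that closed sets of vanishing intrinsic Hausdorff measure are removable for H\"older continuous solutions of parabolic systems with $p$-growth, for every $1<p<\infty$. Only coercivity and growth conditions are imposed. The system need not be monotone, it may depend on the solution, and it may contain lower-order terms of natural growth. The proof is a direct energy argument, which uses neither an obstacle problem nor a comparison principle. For scalar monotone equations we prove the converse below the H\"older exponent of the equation, again for all $p>1$, and without strict monotonicity. In particular, the removable sets for $\alpha$-H\"older continuous solutions of the parabolic $p$-Laplace system are characterized for all $1<p<\infty$ and $0<\alpha<1$. This extends results of Borowski, Elenius, Sch\"atzler and Stolnicki on scalar equations with $p\geq 2$.
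\end{abstract}

\maketitle

\section{Introduction}
We study removable singularities of solutions $u\colon\Omega_T\to\R^N$, $N\geq1$, of parabolic systems
\begin{equation}\label{eq:system}
  \partial_t u-\div\cA(x,t,u,\nabla u)=\cB(x,t,u,\nabla u)\,.
\end{equation}
Here $\Omega\subset\R^n$ is open, $0<T<\infty$ and $\Omega_T=\Omega\times(0,T)$. The field $\cA$ is coercive with $p$-growth for some $1<p<\infty$, and $\cB$ grows at most like $|\nabla u|^p$; see Section~\ref{sec:structure}. Examples are the parabolic $p$-Laplace system
\begin{equation}\label{eq:plap}
  \partial_t u-\div\big(|\nabla u|^{p-2}\nabla u\big)=0
\end{equation}
and the $p$-harmonic map flow into a compact submanifold of $\R^N$. Suppose that $u$ solves the system outside a relatively closed set $E\subset\Omega_T$ and has a given modulus of continuity at the points of $E$. We ask how small $E$ has to be for $u$ to be a solution in all of $\Omega_T$. No integrability of $\nabla u$ near $E$ is assumed.

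The size of $E$ is measured in the intrinsic geometry of \cite{KMN,BESS}. By a \emph{modulus} we mean a continuous nondecreasing function $\omega\colon[0,\infty)\to[0,\infty)$ which vanishes only at $0$ and for which $\omega(r)/r$ is nonincreasing. For $z_0=(x_0,t_0)$ and $r,m>0$, let
\[
  Q_{r,m}(z_0)=B(x_0,r)\times\big(t_0-m^{2-p}r^p,\ t_0+m^{2-p}r^p\big)\,.
\]
These are the natural cylinders for a solution whose oscillation is of size $m$, see \cite{DiB}. Accordingly, we set
\[
  Q_r(z_0)=Q_{r,\omega(r)}(z_0)\,,\qquad \theta(r)=r^p\omega(r)^{2-p}\,,\qquad h(r)=r^n\omega(r)\,.
\]
The cylinders $Q_r(z_0)$ are the balls of the metric
\[
  d\big((x,t),(y,s)\big)=\max\big\{|x-y|,\ \theta^{-1}(|t-s|)\big\}\,,
\]
and the relevant Hausdorff measure is
\[
  \cH^\omega(E)=\lim_{\delta\downarrow0}\ \inf\Big\{\sum_i h(r_i):\ E\subset\bigcup_i Q_{r_i}(z_i),\ 0<r_i<\delta\Big\}\,.
\]
For $\omega(r)=r^\alpha$, $0<\alpha\leq1$, we have $\theta(r)=r^{p+\alpha(2-p)}$. In this case we write $d_\alpha$ and $\cH^{n+\alpha}_{(\alpha)}$ for $d$ and $\cH^\omega$, as in \cite{BESS}.

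Our first result says that $\cH^\omega$-null sets are removable for every system of the form \eqref{eq:system}.

\begin{theorem}\label{thm:suff}
Let $1<p<\infty$ and $N\geq1$, let $\cA$ and $\cB$ satisfy \eqref{S1}, and let $\omega$ be a modulus. Let $E\subset\Omega_T$ be closed with $\cH^\omega(E)=0$. Suppose that $u\colon\Omega_T\to\R^N$ is a weak solution of \eqref{eq:system} in $\Omega_T\setminus E$ and that
\begin{equation}\label{eq:pointwise}
  \limsup_{z\to z_0}\frac{|u(z)-u(z_0)|}{\omega(d(z,z_0))}<\infty\qquad\text{for every }z_0\in E\,.
\end{equation}
Then $u$ is a weak solution of \eqref{eq:system} in $\Omega_T$.
\end{theorem}

The method also describes what happens when $\cH^\omega(E)$ is finite. If the bound in \eqref{eq:pointwise} is uniform, then $u$ has locally finite energy, and it solves the system up to a measure on $E$ with bounded density with respect to $\cH^\omega$. This is Theorem~\ref{thm:finite} below.

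For the converse we consider scalar equations
\begin{equation}\label{eq:scalar}
  \partial_t u-\div\cA(x,t,\nabla u)=0
\end{equation}
with $\cA$ monotone, not necessarily strictly. As in \cite{KZ,BESS}, the modulus has to stay below the H\"older exponent $\kappa$ of the equation, which is specified in Definition~\ref{def:kappa}. Every equation under consideration is $\kappa$-regular for some $\kappa>0$, and the $p$-Laplace equation is $1$-regular. We assume that there are $0<a\leq b<\kappa$ and $c_\omega\geq1$ with
\begin{equation}\label{eq:indices}
  c_\omega^{-1}s^{b}\leq\frac{\omega(sr)}{\omega(r)}\leq c_\omega s^{a}\qquad\text{for all }0<r,s\leq1\,.
\end{equation}
For $\omega(r)=r^\alpha$ this means $0<\alpha<\kappa$. We write $u\in C^\omega_\loc(\Omega_T)$ if $|u(z)-u(z')|/\omega(d(z,z'))$ is bounded for $z\neq z'$ in each compact subset of $\Omega_T$.

\begin{theorem}\label{thm:nec}
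Let $1<p<\infty$, let $\cA$ satisfy \eqref{S2}, let \eqref{eq:scalar} be $\kappa$-regular, and let $\omega$ be a modulus satisfying \eqref{eq:indices}. If $E\subset\Omega_T$ is closed and $\cH^\omega(E)>0$, then there is a bounded function $u\in C^\omega_\loc(\Omega_T)$ which is a weak solution of \eqref{eq:scalar} in $\Omega_T\setminus E$ and is not a weak solution in $\Omega_T$.
\end{theorem}

Together, the two theorems give Carleson's theorem for the model system, with no restriction on $p$ or $N$.

\begin{corollary}\label{cor:plap}
Let $1<p<\infty$, $N\geq1$ and $0<\alpha<1$. A closed set $E\subset\Omega_T$ is removable for those solutions of \eqref{eq:plap} that are locally $\alpha$-H\"older continuous in $\Omega_T$ with respect to $d_\alpha$ if and only if $\cH^{n+\alpha}_{(\alpha)}(E)=0$.
\end{corollary}

Sufficiency also holds for $\alpha=1$. We make no claim about necessity for $\alpha\geq\kappa$, or for general systems.

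The subject goes back to Carleson's theorem on H\"older continuous harmonic functions \cite{Carleson}; for other linear equations see Harvey and Polking \cite{HP} and Kr\'al \cite{Kral}. Kilpel\"ainen and Zhong \cite{KZ} showed that, for scalar elliptic equations of $p$-Laplace type, the correct condition is the vanishing of the $(n-p+\alpha(p-1))$-dimensional Hausdorff measure. Their theorem was extended to equations with lower-order terms \cite{Ono}, to metric spaces \cite{Mak}, and to nonstandard growth \cite{CDF,CK}. For degenerate parabolic equations with a smooth autonomous field, Kuusi, Mingione and Nystr\"om \cite{KMN} proved sufficiency for general moduli.

The closest earlier work is the paper \cite{BESS} of Borowski, Elenius, Sch\"atzler and Stolnicki. They treat the scalar equation \eqref{eq:scalar} with measurable coefficients, $p\geq2$ and $\omega(r)=r^\alpha$. They prove sufficiency for strictly monotone $\cA$ under a uniform version of \eqref{eq:pointwise}, and remark that this proof extends to other moduli. They prove necessity under the condition $(\cA(x,t,\xi)-\cA(x,t,\xi'))\cdot(\xi-\xi')\geq\nu|\xi-\xi'|^p$. Theorems~\ref{thm:suff} and~\ref{thm:nec} contain both results, see Remark~\ref{rem:kappa}. To our knowledge, both theorems are new for $1<p<2$, already for the scalar $p$-Laplace equation. For nonlinear systems, the removability results that we know concern much smaller sets, such as sets of capacity zero \cite{Meier} or points \cite{DF}, and Theorem~\ref{thm:suff} appears to be new even in the elliptic case (Corollary~\ref{cor:elliptic}).

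Let us compare the proofs. In \cite{KZ,KMN,BESS}, sufficiency is obtained by solving the obstacle problem with obstacle $u$ and showing that the Riesz measure of the solution vanishes. This requires a scalar equation with a comparison principle. In Section~\ref{sec:suff} we work with $u$ itself. We cover $E$ by small cylinders and cut them out. Caccioppoli's inequality on one cylinder of the cover then contains error terms, namely the fluxes of $u$ into the smaller cylinders nearby. A cover with the least number of cylinders satisfies a packing condition, which allows us to sum these errors. Each flux is controlled by the power $1-1/p$ of an energy. Hence the largest normalized energy $\Lambda$ over all cylinders of the cover satisfies $\Lambda\leq C\Lambda^{1-1/p}$, and so it is bounded independently of the cover. Packing conditions of this kind are familiar from the theory of Hausdorff content, see for instance \cite{OV}. To handle the time derivative we use a telescoping decomposition of the cut-off function, which is modelled on the partition of unity of Harvey and Polking \cite{HP}.

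In Section~\ref{sec:nec} we follow the general plan of \cite{KZ,BESS} and solve the equation with a Frostman measure on the right-hand side. The continuity estimate is obtained differently. The comparison estimate used in \cite{BESS} needs strong monotonicity and $p\geq2$, and estimates for singular equations with measure data usually assume at least $p>2n/(n+1)$, see \cite{DZ}. We compare the solution with the one obtained by switching off the source in a cylinder. Their difference is small in $L^1$ by monotonicity alone. If both functions are already known to have modulus $\omega$, it is also uniformly small, and this gives the modulus back. An induction on the height of the source makes this argument non-circular.

\section{Assumptions and preliminary results}

\subsection{Notation}
We write $z=(x,t)$, $\dz=\dx\dt$ and $p'=p/(p-1)$. The gradient $\nabla$ is taken in the space variables, and a dot denotes the Euclidean product of vectors or matrices. The symbol $\osc$ stands for the essential oscillation, and $\one_A$ for the indicator function of $A$. A subset of an open set is called closed if it is relatively closed.

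For $s\geq1$ we have $\omega(r)\leq\omega(sr)\leq s\omega(r)$, and therefore
\begin{equation}\label{eq:doubling}
  s^{\min\{p,2\}}\theta(r)\leq\theta(sr)\leq s^{\max\{p,2\}}\theta(r)\,,\qquad h(sr)\leq s^{n+1}h(r)\,.
\end{equation}
Thus $\theta$ is an increasing homeomorphism of $[0,\infty)$, and $\theta(r)/r$ decreases to $0$ as $r\downarrow0$. In particular, $\theta^{-1}$ is subadditive, so $d$ is a translation invariant metric which induces the Euclidean topology. The Lebesgue measure of a cylinder is
\begin{equation}\label{eq:volume}
  |Q_r|=c_nr^n\theta(r)=c_n\Big(\frac{r}{\omega(r)}\Big)^p\omega(r)h(r)\,,
\end{equation}
and it is doubling with a constant depending only on $n$ and $p$. Moreover,
\begin{equation}\label{eq:small}
  \frac r{\omega(r)}\leq\frac1{\omega(1)}\quad\text{for }r\leq1\,,\qquad\text{and hence}\qquad\lim_{r\downarrow0}\frac{\theta(r)}{\omega(r)}=0\,.
\end{equation}
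Since $|Q_r|=c_nh(r)\theta(r)/\omega(r)$, sets of finite $\cH^\omega$-measure have Lebesgue measure zero.

\subsection{Structural assumptions}\label{sec:structure}
Let $0<\nu\leq L$. For the system \eqref{eq:system}, we assume that $\cA$ and $\cB$ are Carath\'eodory maps on $\Omega_T\times\R^N\times\R^{N\times n}$, with values in $\R^{N\times n}$ and $\R^N$ respectively, such that
\begin{equation}\tag{S1}\label{S1}
\begin{gathered}
  \cA(z,u,\xi)\cdot\xi\geq\nu|\xi|^p-L\,,\\
  |\cA(z,u,\xi)|\leq L(1+|\xi|)^{p-1}\,,\qquad|\cB(z,u,\xi)|\leq L(1+|\xi|)^p
\end{gathered}
\end{equation}
for a.e.~$z$ and all $u,\xi$. For the equation \eqref{eq:scalar}, we assume that $\cA\colon\Omega_T\times\R^n\to\R^n$ is a Carath\'eodory map such that
\begin{equation}\tag{S2}\label{S2}
\begin{gathered}
  \cA(z,\xi)\cdot\xi\geq\nu|\xi|^p\,,\qquad|\cA(z,\xi)|\leq L|\xi|^{p-1}\,,\\
  \big(\cA(z,\xi)-\cA(z,\xi')\big)\cdot(\xi-\xi')\geq0
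\end{gathered}
\end{equation}
for a.e.~$z$ and all $\xi,\xi'$. This is a special case of \eqref{S1}.

\subsection{Weak solutions}
\begin{definition}
Let $U\subset\Omega_T$ be open. A map $u\in L^\infty_\loc(U;\R^N)$ with weak spatial gradient $\nabla u\in L^p_\loc(U)$ is a weak solution of \eqref{eq:system} in $U$ if
\[
  \int_U-u\cdot\partial_t\varphi+\cA(z,u,\nabla u)\cdot\nabla\varphi-\cB(z,u,\nabla u)\cdot\varphi\dz=0
  \qquad\text{for all }\varphi\in C_c^\infty(U;\R^N)\,.
\]
\end{definition}
By approximation, compactly supported Lipschitz maps are admissible as test functions. By a partition of unity, being a weak solution is a local property. We shall use the following standard energy identity.

\begin{lemma}\label{lem:identity}
Let $u\in L^\infty_\loc(U;\R^N)$, $\nabla u\in L^p_\loc(U)$ and $F\in L^{p'}_\loc(U;\R^{N\times n})$ satisfy $\partial_tu-\div F=\mu$ in the sense of distributions. Suppose either that $\mu\in L^1_\loc(U)$, or that $\mu$ is a Radon measure and $u$ is continuous. Then, for every $u_0\in\R^N$ and every Lipschitz function $\phi$ with compact support in $U$,
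\[
  \int_U\phi\,F\cdot\nabla u\dz=\int_U\tfrac12|u-u_0|^2\partial_t\phi-F\cdot\big((u-u_0)\otimes\nabla\phi\big)\dz+\int_U\phi\,(u-u_0)\cdot{\rm d}\mu\,.
\]
\end{lemma}
\begin{proof}
Mollify in space and time. Near $\supp\phi$ we have $\partial_tu_\varepsilon-\div F_\varepsilon=\mu_\varepsilon$ pointwise. Multiplying by $\phi(u_\varepsilon-u_0)$ and integrating by parts gives the identity for the mollified quantities. On $\supp\phi$, we have $u_\varepsilon\to u$ boundedly and a.e., $\nabla u_\varepsilon\to\nabla u$ in $L^p$, and $F_\varepsilon\to F$ in $L^{p'}$. The last term converges as well: in the first case $\mu_\varepsilon\to\mu$ in $L^1$, and in the second case $u_\varepsilon\to u$ uniformly and $\mu_\varepsilon\to\mu$ weakly as measures.
\end{proof}

\subsection{The Cauchy--Dirichlet problem with a bounded source}
This subsection is needed only for Theorem~\ref{thm:nec}. Assume \eqref{S2}, and let $V$ be the completion of $C_c^\infty(\Omega)$ in the norm $\|v\|_{L^2}+\|\nabla v\|_{L^p}$. Let $f$ be bounded and measurable, with compact support in $\Omega_T$. By the theory of monotone operators, see \cite[Chapter~2, Section~1]{Lions} and \cite[Proposition~III.4.1]{Showalter}, there is a unique function
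\[
  u\in L^p(0,T;V)\cap C([0,T];L^2(\Omega))\qquad\text{with}\qquad\partial_tu\in L^{p'}(0,T;V^*)
\]
such that $\partial_tu-\div\cA(x,t,\nabla u)=f$ in $\Omega_T$ and $u(\cdot,0)=0$. We denote it by $Sf$. We have $S0=0$, and testing with $Sf$ gives
\begin{equation}\label{eq:globalenergy}
  \nu\int_{\Omega_T}|\nabla Sf|^p\dz\leq\int_{\Omega_T}f\,Sf\dz\,.
\end{equation}
The following contraction properties are classical. We recall the proof to show that it needs neither strict monotonicity nor a restriction on $p$.

\begin{lemma}\label{lem:contraction}
Let $f_1\geq f_2$ be bounded and measurable, with compact support in $\Omega_T$. Set $f=f_1-f_2$ and $w=Sf_1-Sf_2$. Then
\begin{enumerate}[(i)]
\item $0\leq w\leq\int_0^T\|f(\cdot,t)\|_{L^\infty}\dt$ a.e.~in $\Omega_T$;
\item $\int_\Omega w(x,t)\dx\leq\int_{\Omega_T}f\dz$ for every $t\in[0,T]$;
\item if $k\geq0$ and $w\leq k$ a.e.~in $\{f>0\}$, then $w\leq k$ a.e.~in $\Omega_T$.
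\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Phi\colon\R\to\R$ be convex with $\Phi(0)=\Phi'(0)=0$, and let $\Phi'$ be Lipschitz and piecewise $C^1$. Subtract the two equations and test with $\Phi'(w)$, using Steklov averages. The diffusion term is nonnegative by monotonicity, so
\[
  \int_\Omega\Phi(w(x,t))\dx\leq\int_0^t\!\!\int_\Omega f\,\Phi'(w)\dx\dtau\qquad\text{for all }t\in[0,T]\,.
\]
The choice $\Phi'(s)=\min\{s,0\}$ gives $w\geq0$. The choice $\Phi'(s)=\min\{s_+/\varepsilon,1\}$ with $\varepsilon\downarrow0$ gives (ii), and $\Phi'(s)=(s-k)_+$ gives (iii). Finally, take $\Phi'(s)=\min\{s_+,j\}^{q-1}$ with $q\geq2$ and $j \in \N$. The function $y(t)=q\int_\Omega\Phi(w(x,t))\dx$ satisfies
\[
  \|\min\{w(\cdot,t),j\}\|_{L^q}^q\leq y(t)\leq q\int_0^t\|f(\cdot,\tau)\|_{L^q}\,y(\tau)^{1-1/q}\dtau\,.
\]
Integrating this inequality, we get $y(t)^{1/q}\leq\int_0^t\|f(\cdot,\tau)\|_{L^q}\dtau$. Letting $j\to\infty$ and then $q\to\infty$ completes the proof of (i).
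\end{proof}

\section{Proof of Theorem \ref{thm:suff}}\label{sec:suff}
The main step is the energy estimate in Lemma~\ref{lem:energy}. It leads to Theorem~\ref{thm:finite}, from which Theorem~\ref{thm:suff} follows by Baire's theorem. We first choose the cover.

\begin{lemma}\label{lem:cover}
Let $K\subset\R^{n+1}$ be compact with $\cH^\omega(K)<\infty$, and let $\delta>0$. There are finitely many cylinders $Q^j=Q_{r_j}(z_j)$, $1\leq j\leq\ell$, which cover $K$ and satisfy $z_j\in K$, $\delta\geq r_1\geq\dots\geq r_\ell$, and
\begin{equation}\label{eq:total}
  \sum_{j=1}^\ell h(r_j)\leq2^{n+1}\cH^\omega(K)+\delta\,.
\end{equation}
Moreover, with a constant $C_0=C_0(n,p)$, for every $1\leq i\leq\ell$ we have
\begin{equation}\label{eq:packing}
  \sum_{j\in J_i}h(r_j)\leq C_0h(r_i)\,,\qquad\text{where }J_i=\{j>i:\ d(z_j,z_i)<6r_i\}\,.
\end{equation}
\end{lemma}
\begin{proof}
Call a finite cover of $K$ by cylinders admissible if the centers lie in $K$, the radii are at most $\delta$, and \eqref{eq:total} holds. To see that admissible covers exist, take a cover with radii below $\delta/2$ and $\sum h(r_j)\leq\cH^\omega(K)+2^{-n-1}\delta$. Discard the cylinders that miss $K$, move the other centers to $K$ while doubling the radii, and pass to a finite subcover.

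Choose an admissible cover with the least number of cylinders, and order it by decreasing radii. Fix $i$. By the doubling property, a maximal $r_i$-separated subset of $K\cap Q_{7r_i}(z_i)$ has at most $C_0=C_0(n,p)$ points. The cylinders of radius $r_i$ centered at these points cover $K\cap Q_{7r_i}(z_i)$, and hence they cover $K\cap Q^j$ for all $j\in J_i$.

Suppose that \eqref{eq:packing} fails. Since $h(r_j)\leq h(r_i)$ for $j\in J_i$, the set $J_i$ has more than $C_0$ elements. Replace the cylinders $Q^j$, $j\in J_i$, by the new ones. This decreases both the sum in \eqref{eq:total} and the number of cylinders, which contradicts minimality.
\end{proof}

Until the end of Lemma~\ref{lem:energy}, we work in the following setting. Assume \eqref{S1}. Let $U\subset\Omega_T$ be open, let $E\subset U$ be closed with $\cH^\omega(E)<\infty$, and let $u\colon U\to\R^N$ be a weak solution of \eqref{eq:system} in $U\setminus E$ such that
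\begin{alignat}{2}
  |u(z)-u(z_0)|&\leq M\omega(d(z,z_0))&\qquad&\text{for all }z_0\in E,\ z\in U\,,\label{eq:uniform}\\
  |u(z)-u(z')|&\leq2^{-p}\nu/L&&\text{for all }z,z'\in U\,.\label{eq:smallosc}
\end{alignat}
We abbreviate
\[
  g=1+|\nabla u|\,,\qquad F=\cA(\cdot,u,\nabla u)\,,\qquad G=\cB(\cdot,u,\nabla u)\,.
\]
Since $|E|=0$, these functions are defined a.e.~in $U$. Integrals without a specified domain are taken over $U$. In this section, $C$ denotes constants depending only on $n,N,p,\nu,L,M$ and $\omega(1)$.

In the following Caccioppoli inequality it is important that the absolute value stays outside the integral containing the time derivative.

\begin{lemma}\label{lem:cacc}
Let $0\leq\zeta\leq1$ be Lipschitz with compact support in $U\setminus E$, and let $u_0\in u(U)$. Then
\[
  \int(\zeta g)^p\dz\leq C\int\zeta^p\dz+C\,\Big|\int|u-u_0|^2\,\partial_t\zeta^p\dz\Big|+C\int|u-u_0|\,(\zeta g)^{p-1}|\nabla\zeta|\dz\,.
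\]
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:identity} in $U\setminus E$ with $\phi=\zeta^p$ and $\mu=G$. By \eqref{S1}, we have $F\cdot\nabla u\geq2^{1-p}\nu g^p-\nu-L$ and $|F|\leq Lg^{p-1}$. By \eqref{S1} and \eqref{eq:smallosc}, we have $|G\cdot(u-u_0)|\leq2^{-p}\nu g^p$, so this term can be absorbed.
\end{proof}

Next we construct the cut-off functions. For $z_0=(x_0,t_0)$ and $r>0$, let
\[
  \chi_{z_0,r}(x,t)=\min\Big\{1,\ \Big(2-\frac{|x-x_0|}r\Big)_+,\ \Big(2-\frac{|t-t_0|}{\theta(r)}\Big)_+\Big\}\,.
\]
This function equals $1$ on $Q_r(z_0)$ and, since $2\theta(r)\leq\theta(2r)$, it vanishes outside $Q_{2r}(z_0)$. It satisfies $|\nabla\chi_{z_0,r}|\leq1/r$ and $|\partial_t\chi_{z_0,r}|\leq1/\theta(r)$.

Fix $\psi\in C_c^\infty(U)$ with $0\leq\psi\leq1$, and put $K=E\cap\supp\psi$. Let $\delta\in(0,1]$ be so small that
\[
  Q_{8\delta}(z)\subset U\ \text{ for all }z\in\supp\psi\,,\qquad|\nabla\psi|\leq1/\delta\,,\qquad|\partial_t\psi|\leq1/\theta(\delta)\,.
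\]
Let $Q^1,\dots,Q^\ell$ be the cover of $K$ from Lemma~\ref{lem:cover}, with $\ell=0$ if $K$ is empty. Write $sQ^j=Q_{sr_j}(z_j)$, $r_0=\delta$ and $J_0=\{1,\dots,\ell\}$. Define
\[
  \eta_0=\psi\,,\qquad\eta_j=\min\{\eta_{j-1},\,1-\chi_{z_j,r_j}\}\,,\qquad\eta=\eta_\ell\,.
\]
The support of $\eta$ lies in $\supp\psi\setminus\bigcup_jQ^j$, which is a compact subset of $U\setminus E$.

We also need localized versions of $\eta$. Fix $i\in\{0,\dots,\ell\}$. Let $\chi=\chi_{z_i,2r_i}$ if $i\geq1$, and $\chi\equiv1$ if $i=0$. Set
\begin{equation}\label{eq:zeta}
  \zeta_j=\min\{\chi,\eta_j\}\quad(j\geq i)\,,\qquad\phi_j=\zeta_{j-1}^p-\zeta_j^p\quad(j>i)\,,\qquad\zeta=\zeta_\ell=\min\{\chi,\eta\}\,.
\end{equation}
Since the radii decrease, we have $|\nabla\zeta_j|\leq1/r_j$ and $|\partial_t\zeta_j|\leq1/\theta(r_j)$ for $j\geq i$. It follows that
\begin{equation}\label{eq:phi}
  0\leq\phi_j\leq\one_{2Q^j}\,,\qquad|\nabla\phi_j|\leq\frac{2p}{r_j}\,,\qquad|\partial_t\phi_j|\leq\frac{2p}{\theta(r_j)}\,.
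\end{equation}
If $j>i$ and $j\notin J_i$, then $i\geq1$ and $2Q^j$ does not meet $4Q^i\supset\{\chi>0\}$, so $\zeta_j=\zeta_{j-1}$. Therefore
\begin{equation}\label{eq:telescope}
  \zeta^p=\zeta_i^p-\sum_{j\in J_i}\phi_j\,,\qquad|\nabla\zeta|\leq|\nabla\zeta_i|+\sum_{j\in J_i}\frac{\one_{2Q^j}}{r_j}\quad\text{a.e.}
\end{equation}
Finally, $\int\partial_t\phi_j\dz=0$. Hence \eqref{eq:volume} and \eqref{eq:phi} show that every bounded measurable function $v$ satisfies
\begin{equation}\label{eq:cancel}
  \Big|\int v\,\partial_t\phi_j\dz\Big|\leq Cr_j^n\sup_{2Q^j}|v-v(z_j)|\,.
\end{equation}

\begin{lemma}\label{lem:energy}
With the above notation,
\begin{equation}\label{eq:flux}
  \frac1{r_j}\int_{2Q^j}(\eta g)^{p-1}\dz\leq Ch(r_j)\qquad\text{for }1\leq j\leq\ell\,,
\end{equation}
and
\begin{equation}\label{eq:energy}
  \int(\eta g)^p\dz\leq C\int\psi^p+|\partial_t\psi|+|\nabla\psi|^p\dz+C\sum_{j=1}^\ell h(r_j)\,.
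\end{equation}
\end{lemma}
\begin{proof}
Let $\Lambda\geq1$ be the smallest number such that
\[
  \int_{2Q^j}(\eta g)^p\dz\leq\Lambda\,\omega(r_j)h(r_j)\qquad\text{for all }1\leq j\leq\ell\,.
\]
It is finite, because the cover is finite and $\eta$ has compact support in $U\setminus E$. By H\"older's inequality and \eqref{eq:volume},
\begin{equation}\label{eq:fluxLambda}
  \frac1{r_j}\int_{2Q^j}(\eta g)^{p-1}\dz\leq\big(\Lambda\,\omega(r_j)h(r_j)\big)^{1/p'}\,\frac{|2Q^j|^{1/p}}{r_j}\leq C\Lambda^{1/p'}h(r_j)\,.
\end{equation}

Fix $i\geq1$ and apply Lemma~\ref{lem:cacc} with $\zeta$ from \eqref{eq:zeta} and $u_0=u(z_i)$. The set $4Q^i$ and the sets $2Q^j$, $j\in J_i$, are contained in $8Q^i$, and $|u-u_0|\leq8M\omega(r_i)$ there by \eqref{eq:uniform}. We estimate the three terms on the right-hand side in turn. First, by \eqref{eq:volume} and \eqref{eq:small},
\[
  \int\zeta^p\dz\leq|4Q^i|\leq C\omega(r_i)h(r_i)\,.
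\]

For the second term, let $v=|u-u_0|^2$. If $j\in J_i$, then \eqref{eq:uniform} at the point $z_j\in E$ gives
\[
  |v-v(z_j)|\leq\big(|u-u_0|+|u(z_j)-u_0|\big)\,|u-u(z_j)|\leq C\omega(r_i)\omega(r_j)\qquad\text{in }2Q^j\,.
\]
Using \eqref{eq:telescope}, \eqref{eq:cancel} and the packing condition \eqref{eq:packing}, we obtain
\[
  \Big|\int v\,\partial_t\zeta^p\dz\Big|\leq C\omega(r_i)^2\frac{|4Q^i|}{\theta(r_i)}+C\omega(r_i)\sum_{j\in J_i}h(r_j)\leq C\omega(r_i)h(r_i)\,.
\]

For the third term, we use \eqref{eq:telescope} and $\zeta\leq\eta$, and then Young's inequality, \eqref{eq:volume}, \eqref{eq:fluxLambda} and \eqref{eq:packing}. For every $\varepsilon>0$,
\begin{align*}
  \int|u-u_0|(\zeta g)^{p-1}|\nabla\zeta|\dz
  &\leq C\frac{\omega(r_i)}{r_i}\int_{4Q^i}(\zeta g)^{p-1}\dz+C\omega(r_i)\sum_{j\in J_i}\frac1{r_j}\int_{2Q^j}(\eta g)^{p-1}\dz\\
  &\leq\varepsilon\int(\zeta g)^p\dz+C\big(\varepsilon^{1-p}+\Lambda^{1/p'}\big)\omega(r_i)h(r_i)\,.
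\end{align*}
The integral of $(\zeta g)^p$ is finite, so it can be absorbed for a small $\varepsilon$. Since $\zeta=\eta$ on $2Q^i$, we arrive at
\[
  \int_{2Q^i}(\eta g)^p\dz\leq C\Lambda^{1/p'}\omega(r_i)h(r_i)\,.
\]
This holds for every $i\geq1$. Hence $\Lambda\leq\max\{1,C\Lambda^{1/p'}\}$, so $\Lambda\leq C$, and \eqref{eq:flux} follows from \eqref{eq:fluxLambda}.

To prove \eqref{eq:energy}, take $i=0$, so that $\zeta_0=\psi$ and $\zeta=\eta$. Let $u_0\in u(U)$ be arbitrary. Now $|u-u_0|\leq1$ by \eqref{eq:smallosc}, and so $v=|u-u_0|^2$ satisfies $|v-v(z_j)|\leq C\omega(r_j)$ in $2Q^j$. Lemma~\ref{lem:cacc}, together with \eqref{eq:telescope}, \eqref{eq:cancel} and \eqref{eq:flux}, gives
\[
  \int(\eta g)^p\dz\leq C\int\psi^p+|\partial_t\psi|+(\eta g)^{p-1}|\nabla\psi|\dz+C\sum_{j=1}^\ell h(r_j)\,.
\]
Young's inequality finishes the proof.
\end{proof}

We can now let the cover shrink. We denote the restriction of $\cH^\omega$ to $E$ by $\cH^\omega|_E$.

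\begin{theorem}\label{thm:finite}
Let $1<p<\infty$, assume \eqref{S1}, and let $\omega$ be a modulus. Let $U\subset\Omega_T$ be open, and let $E\subset U$ be a closed set such that $\cH^\omega|_E$ is locally finite in $U$. Suppose that $u\colon U\to\R^N$ is a weak solution of \eqref{eq:system} in $U\setminus E$ and satisfies \eqref{eq:uniform}. Then $u$ has a weak gradient $\nabla u\in L^p_\loc(U)$, and
\[
  \partial_tu-\div\cA(x,t,u,\nabla u)-\cB(x,t,u,\nabla u)=f\,\cH^\omega|_E\qquad\text{in }U
\]
in the sense of distributions, where $f\colon E\to\R^N$ is a Borel map with $|f|\leq C(n,N,p,\nu,L,M,\omega(1))$.
\end{theorem}
\begin{proof}
The statement is local, and there is nothing to prove away from $E$. Since $u$ is continuous at the points of $E$, we may shrink $U$ and assume that $\cH^\omega(E)<\infty$ and that \eqref{eq:smallosc} holds.

Let $W\subset U$ be open and let $\varphi\in C_c^\infty(W;\R^N)$. Choose $\psi\in C_c^\infty(W)$ with $0\leq\psi\leq1$ and $\psi=1$ near $\supp\varphi$. For small $\delta$, let $\eta$ and $\phi_j$ be the functions constructed above, with $i=0$. We take $\delta$ so small that, in addition,
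\[
  |\nabla\varphi|\leq\|\varphi\|_\infty/\delta\qquad\text{and}\qquad|\partial_t\varphi|\leq\|\varphi\|_\infty/\theta(\delta)\,.
\]
The cylinders $2Q^j$ lie within distance $2\delta$ of $K$. Hence $\eta\to\psi$ pointwise outside $K$, and thus a.e., as $\delta\to0$. By \eqref{eq:energy}, \eqref{eq:total} and Fatou's lemma, $\psi g\in L^p(U)$. As $\varphi$ is arbitrary, we conclude that $g\in L^p_\loc(U)$, $F\in L^{p'}_\loc(U)$ and $G\in L^1_\loc(U)$.

The map $\varphi\eta^p$ is Lipschitz with compact support in $U\setminus E$, and $\varphi\eta^p=\varphi-\sum_j\varphi\phi_j$ by \eqref{eq:telescope}. The derivatives of $\varphi\phi_j$ have integral zero, so we may subtract $u(z_j)$ from $u$ in the next two integrals. By \eqref{eq:uniform} and \eqref{eq:phi}, for $1\leq k\leq n$,
\begin{equation}\label{eq:errors}
  \Big|\int u\cdot\partial_t(\varphi\phi_j)\dz\Big|\leq C\|\varphi\|_\infty h(r_j)\,,\qquad
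  \Big|\int u\cdot\partial_{x_k}(\varphi\phi_j)\dz\Big|\leq C\|\varphi\|_\infty\frac{\theta(\delta)}{\delta}h(r_j)\,.
\end{equation}
In the second estimate we also used $\theta(r_j)/r_j\leq\theta(\delta)/\delta$.

In $U\setminus E$ we may integrate by parts, which gives
\[
  \int u\cdot\partial_{x_k}\varphi\dz+\int\eta^p\,\partial_{x_k}u\cdot\varphi\dz=\sum_j\int u\cdot\partial_{x_k}(\varphi\phi_j)\dz\,.
\]
The right-hand side tends to zero as $\delta\to0$, by \eqref{eq:errors}, \eqref{eq:total} and $\theta(\delta)/\delta\to0$. By dominated convergence, the gradient of $u$ in $U\setminus E$ is its weak gradient in all of $U$.

Next, testing the system with $\varphi\eta^p$ yields
\[
  \int-u\cdot\partial_t\varphi+\eta^p\big(F\cdot\nabla\varphi-G\cdot\varphi\big)\dz
  =-\sum_j\int u\cdot\partial_t(\varphi\phi_j)\dz-p\int\eta^{p-1}F\cdot(\varphi\otimes\nabla\eta)\dz\,.
\]
On $\supp\varphi$ we have $|\nabla\eta|\leq\sum_jr_j^{-1}\one_{2Q^j}$. Thus, by \eqref{eq:errors} and \eqref{eq:flux}, the absolute value of the right-hand side is at most $C\|\varphi\|_\infty\sum_jh(r_j)$. Let $\delta\to0$, and use \eqref{eq:total} and $K\subset E\cap W$. We find that the distribution $\cR=\partial_tu-\div F-G$ satisfies
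\[
  |\langle\cR,\varphi\rangle|\leq C\|\varphi\|_\infty\,\cH^\omega(E\cap W)\qquad\text{for all }\varphi\in C_c^\infty(W;\R^N)\,.
\]
Hence $\cR$ is a measure with $|\cR|(W)\leq C\cH^\omega(E\cap W)$ for every open $W\subset U$. The finite Borel measure $\cH^\omega|_E$ is outer regular, so $|\cR|\leq C\cH^\omega|_E$. The Radon--Nikodym theorem provides $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:suff}]
Let $\Sigma$ be the set of those points of $\Omega_T$ that have no neighborhood in which $u$ is a weak solution. Then $\Sigma$ is a closed subset of $E$, and $u$ is a weak solution in $\Omega_T\setminus\Sigma$. Suppose that $\Sigma\neq\emptyset$. For $k\in\N$, let
\[
  \Sigma_k=\big\{z_0\in\Sigma:\ |u(z)-u(z_0)|\leq k\,\omega(d(z,z_0))\text{ for all }z\in\Omega_T\cap Q_{1/k}(z_0)\big\}\,.
\]
By \eqref{eq:pointwise}, these sets cover $\Sigma$. They are closed in $\Sigma$, because $u$ is continuous at each point of $E$. Since $\Sigma$ is locally compact, Baire's theorem gives an index $k$ and an open set $U\subset\Omega_T$ with $\emptyset\neq\Sigma\cap U\subset\Sigma_k$. We may assume that the $d$-diameter of $U$ is less than $1/k$. Then Theorem~\ref{thm:finite} applies in $U$ to the set $\Sigma\cap U$, with $M=k$. As $\cH^\omega(\Sigma)=0$, it shows that $u$ is a weak solution in $U$. This contradicts $\Sigma\cap U\neq\emptyset$.
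\end{proof}

For stationary solutions we obtain the following extension of the sufficiency theorem of \cite{KZ} to systems. It applies, for example, to $p$-harmonic maps into compact manifolds.

\begin{corollary}\label{cor:elliptic}
Let $\cA$ and $\cB$ be independent of $t$ and satisfy \eqref{S1}. Let $0<\alpha\leq1$ and $s=n-p+\alpha(p-1)>0$, and let $E\subset\Omega$ be a closed set whose $s$-dimensional Hausdorff measure is zero. If $u\in C^{0,\alpha}_\loc(\Omega;\R^N)\cap W^{1,p}_\loc(\Omega\setminus E;\R^N)$ is a weak solution of
\[
  -\div\cA(x,u,\nabla u)=\cB(x,u,\nabla u)
\]
in $\Omega\setminus E$, then $u\in W^{1,p}_\loc(\Omega;\R^N)$ and $u$ is a weak solution in $\Omega$.
\end{corollary}
\begin{proof}
Let $\omega(r)=r^\alpha$. For $r\leq1$, the set $B(x,r)\times(0,1)$ is covered by at most $2/\theta(r)$ cylinders of radius $r$, and $h(r)/\theta(r)=r^s$. Hence $\cH^\omega(E\times(0,1))=0$. Apply Theorem~\ref{thm:suff} to the map $(x,t)\mapsto u(x)$ in $\Omega\times(0,1)$.
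\end{proof}

\section{Proof of Theorem \ref{thm:nec}}\label{sec:nec}
In this section $N=1$ and $\cA$ satisfies \eqref{S2}. We begin with the meaning of the exponent $\kappa$.

\begin{definition}\label{def:kappa}
Let $0<\kappa\leq1$. Equation \eqref{eq:scalar} is \emph{$\kappa$-regular} if there is a constant $C_\kappa\geq1$ with the following property. Whenever $v$ is a weak solution in a cylinder $Q_{R,m}(z_0)\Subset\Omega_T$ and $\osc_{Q_{R,m}(z_0)}v\leq m$, then
\begin{equation}\label{eq:kappa}
  \osc_{Q_{\tau R,\tau^\kappa m}(z_0)}v\leq C_\kappa\tau^\kappa m\qquad\text{for all }0<\tau\leq1\,.
\end{equation}
\end{definition}

The next proposition restates known regularity results in this form.

\begin{proposition}\label{prop:kappa}
Let $1<p<\infty$. Under \eqref{S2}, equation \eqref{eq:scalar} is $\kappa$-regular for some $\kappa=\kappa(n,p,\nu,L)>0$. The scalar $p$-Laplace equation is $1$-regular.
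\end{proposition}
\begin{proof}
Consider $\tilde v(y,s)=m^{-1}v(x_0+Ry,\,t_0+m^{2-p}R^ps)$. It has oscillation at most $1$ in $B(0,1)\times(-1,1)$, and it solves there an equation satisfying \eqref{S2} with the same constants. The $p$-Laplace equation is left unchanged by this scaling. With $\beta=p+\kappa(2-p)\geq\min\{p,2\}$, we have to show that
\[
  \osc_{B(0,\tau)\times(-\tau^\beta,\tau^\beta)}\tilde v\leq C_\kappa\tau^\kappa\,,
\]
and it suffices to do so for small $\tau$.

By the H\"older estimate for bounded weak solutions, see \cite[Chapter~III, Theorem~1.1 and Chapter~IV, Theorem~1.1]{DiB}, we have
\[
  |\tilde v(y,s)-\tilde v(y',s')|\leq C\big(|y-y'|+|s-s'|^{1/p}\big)^{\kappa_0}\qquad\text{in }B(0,\tfrac12)\times(-\tfrac18,\tfrac18)\,,
\]
where $C$ and $\kappa_0\in(0,1)$ depend only on $n,p,\nu,L$. So we may take $\kappa=\kappa_0\min\{1,2/p\}$.

Continuous weak solutions of the $p$-Laplace equation are viscosity solutions \cite{JLM}. Hence \cite[Theorem~1.1]{IJS}, which is valid for all $1<p<\infty$, gives
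\[
  |\tilde v(y,s)-\tilde v(y',s')|\leq C(n,p)\big(|y-y'|+|s-s'|^{1/2}\big)
\]
in the same cylinder. This is the required estimate for $\kappa=1$ and $\beta=2$.
\end{proof}

\begin{remark}\label{rem:kappa}
In \cite{BESS}, where $p\geq2$, the exponent $\kappa$ is defined by the following condition, in which we may assume $\widetilde C\geq1$. If $\lambda\geq\widetilde CmR^{-\kappa}$ and $\osc_{Q_{R,\lambda R^\kappa}}v\leq m$, then $\osc_{Q_{r,\lambda r^\kappa}}v\leq\lambda r^\kappa$ for $0<r<R$. This condition implies \eqref{eq:kappa}. Indeed, take $\lambda=\widetilde CmR^{-\kappa}$ and $r=c\tau R$ with $c=\widetilde C^{(p-2)/(p+\kappa(2-p))}$. Then $Q_{R,\lambda R^\kappa}\subset Q_{R,m}$ and $Q_{\tau R,\tau^\kappa m}\subset Q_{r,\lambda r^\kappa}$, and the case $c\tau\geq1$ is trivial.
\end{remark}

From now on, we assume that \eqref{eq:scalar} is $\kappa$-regular and that $\omega$ satisfies \eqref{eq:indices}. We transfer \eqref{eq:kappa} to the geometry of $\omega$.

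\begin{lemma}\label{lem:decay}
\begin{enumerate}[(i)]
\item There is $\sigma=\sigma(p,\kappa,C_\kappa,b,c_\omega)\in(0,\frac12]$ such that every weak solution $v$ of \eqref{eq:scalar} in a cylinder $Q_r(z)\Subset\Omega_T$ with $r\leq1$ and $\osc_{Q_r(z)}v\leq\omega(r)$ satisfies
\[
  \osc_{Q_{\sigma r}(z)}v\leq\tfrac14\omega(\sigma r)\,.
\]
\item Let $U\subset\Omega_T$ be open, let $K\subset U$ be compact, and let $m>0$. There is $\bar r>0$ such that every weak solution $v$ of \eqref{eq:scalar} in $U$ with $\osc_Uv\leq m$ satisfies $\osc_{Q_r(z)}v\leq C_\kappa\omega(r)$ for all $z\in K$ and $0<r\leq\bar r$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Define $\tau\in(0,1)$ by $4C_\kappa\tau^\kappa\omega(r)=\omega(\sigma r)$. By \eqref{eq:indices},
\[
  \frac\tau\sigma\geq(4C_\kappa c_\omega)^{-1/\kappa}\sigma^{b/\kappa-1}\,.
\]
Since $b<\kappa$, we can fix $\sigma$ so small that the right-hand side is at least $\max\{1,(4C_\kappa)^{(2-p)/p}\}$. Then $\tau r\geq\sigma r$ and
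\[
  (\tau r)^p\big(\tau^\kappa\omega(r)\big)^{2-p}=(\tau/\sigma)^p(4C_\kappa)^{p-2}\,\theta(\sigma r)\geq\theta(\sigma r)\,.
\]
This means that $Q_{\sigma r}(z)\subset Q_{\tau r,\tau^\kappa\omega(r)}(z)$. Now apply \eqref{eq:kappa} with $R=r$ and $m=\omega(r)$.

(ii) Choose $R>0$ with $Q_{R,m}(z)\Subset U$ for all $z\in K$, and define $\tau$ by $\tau^\kappa m=\omega(r)$. For $r\leq1$ we have $\omega(r)\geq c_\omega^{-1}\omega(1)r^b$. Hence $\tau\leq1$ and $\tau R\geq r$ for all sufficiently small $r$. For such $r$ we have $Q_r(z)\subset Q_{\tau R,\tau^\kappa m}(z)$, and \eqref{eq:kappa} applies.
\end{proof}

The central estimate of this section concerns bounded sources. It does not depend on their supremum.

\begin{proposition}\label{prop:apriori}
There is $\varepsilon=\varepsilon(n,p,\kappa,C_\kappa,a,b,c_\omega)>0$ with the following property. Let $0<R\leq1$ and $Q_{3R}(z_*)\Subset\Omega_T$. Let $f\geq0$ be a bounded measurable function which vanishes outside $Q_*=Q_R(z_*)$ and satisfies
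\begin{equation}\label{eq:morrey}
  \int_{Q_r(z)}f\dz\leq\varepsilon h(r)\qquad\text{for all }z\in\R^{n+1},\ 0<r\leq R\,.
\end{equation}
Then $Sf$ has a continuous representative in $\Omega_T$, and
\begin{equation}\label{eq:apriori}
  0\leq Sf\leq\omega(R)\,,\qquad\osc_{Q_r(z)}Sf\leq\sigma^{-1}\omega(r)\quad\text{for all }z\in Q_{2R}(z_*),\ 0<r\leq R\,.
\end{equation}
\end{proposition}
\begin{proof}
Let $\gamma=\sigma/4$. Fix $s\in(0,1)$, and then $\varepsilon>0$, so small that
\begin{equation}\label{eq:choice}
  \frac{2c_\omega s^a}{\sigma}+\frac{\varepsilon}{s^n|B(0,1)|}\leq\frac\gamma2\,.
\end{equation}
For $H\geq0$, let $\cF_H$ be the class of all $f$ as in the statement with $f\leq H$. If $f\in\cF_H$ and $Q$ is a cylinder, then $f^Q=f\,\one_{\R^{n+1}\setminus Q}$ also belongs to $\cF_H$. By Lemma~\ref{lem:contraction}\,(i), the functions $Sf$ and $Sf^Q$ are bounded and $0\leq Sf^Q\leq Sf$. Moreover, $Sf^Q$ is a weak solution of \eqref{eq:scalar} in $Q\cap\Omega_T$. Consider the assertion
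\begin{equation}\tag{$P_H$}\label{eq:PH}
  Sf-Sf^Q\leq\gamma\,\omega(r)\ \text{ a.e.~in }\Omega_T\,,\quad\text{for all }f\in\cF_H\text{ and all }Q=Q_r(z)\text{ with }r\leq R\,.
\end{equation}
We show that it implies the conclusion for $f\in\cF_H$, that it improves itself, and finally that it holds for every $H$.

\smallskip
\emph{Step 1: \eqref{eq:PH} implies the conclusion for all $f\in\cF_H$.}
For $Q=Q_*$ we have $f^Q=0$, so $0\leq Sf\leq\gamma\omega(R)$. Fix $z\in Q_{2R}(z_*)$ and let $r_k=\sigma^kR$. We claim that
\begin{equation}\label{eq:iteration}
  \osc_{Q_{r_k}(z)}Sf\leq\tfrac12\omega(r_k)\qquad\text{for all }k\geq0\,.
\end{equation}
The case $k=0$ has just been shown. Assume \eqref{eq:iteration} for some $k$, and put $Q=Q_{r_k}(z)\Subset\Omega_T$. By \eqref{eq:PH}, we have $\osc_QSf^Q\leq(\frac12+\gamma)\omega(r_k)\leq\omega(r_k)$. We apply Lemma~\ref{lem:decay}\,(i) to $Sf^Q$ and use \eqref{eq:PH} once more. Since $\sigma\omega(r_k)\leq\omega(r_{k+1})$, we get
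\[
  \osc_{Q_{r_{k+1}}(z)}Sf\leq\tfrac14\omega(r_{k+1})+\gamma\omega(r_k)\leq\tfrac12\omega(r_{k+1})\,.
\]
This proves \eqref{eq:iteration}. If $r_{k+1}<r\leq r_k$, then $\omega(r_k)\leq\sigma^{-1}\omega(r)$, and so \eqref{eq:apriori} follows. Outside $\overline{Q_*}$, the function $Sf$ is a bounded weak solution, and Lemma~\ref{lem:decay}\,(ii) applies. Thus $Sf$ has a continuous representative in $\Omega_T$.

\smallskip
\emph{Step 2: \eqref{eq:PH} implies the same estimate with $\gamma/2$ in place of $\gamma$.}
Let $f\in\cF_H$, let $Q=Q_r(z)$ with $r\leq R$, and put $w=Sf-Sf^Q$. Step~1 applies to both $f$ and $f^Q$. Hence $w$ is continuous, and for every $z_1\in Q_*$,
\[
  \osc_{Q_{sr}(z_1)}w\leq2\sigma^{-1}\omega(sr)\leq2\sigma^{-1}c_\omega s^a\omega(r)\,.
\]
By Lemma~\ref{lem:contraction}\,(ii) and \eqref{eq:morrey}, the integral of $w\geq0$ over each time slice is at most $\varepsilon r^n\omega(r)$. The mean value of $w$ over $Q_{sr}(z_1)$ is therefore at most $\varepsilon s^{-n}|B(0,1)|^{-1}\omega(r)$. By \eqref{eq:choice}, we conclude that $w(z_1)\leq\frac\gamma2\omega(r)$. Since $f-f^Q$ vanishes outside $Q_*$, Lemma~\ref{lem:contraction}\,(iii) extends this bound from $Q_*$ to $\Omega_T$.

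\smallskip
\emph{Step 3: \eqref{eq:PH} holds for every $H$.}
Fix $H_*>0$. By \eqref{eq:small}, there is $\rho\in(0,R]$ such that $2H_*\theta(r)\leq\gamma\omega(r)$ for all $r\leq\rho$. Put
\[
  \Delta=\frac{\gamma\,\omega(\rho)}{2T}\,.
\]
Suppose that \eqref{eq:PH} holds for some $H<H_*$, and let $H'=\min\{H+\Delta,H_*\}$. Let $f\in\cF_{H'}$ and $Q=Q_r(z)$ with $r\leq R$. If $r\leq\rho$, then Lemma~\ref{lem:contraction}\,(i) gives
\[
  Sf-Sf^Q\leq2\theta(r)H_*\leq\gamma\omega(r)\,.
\]
If $r>\rho$, consider $\bar f=\min\{f,H\}\in\cF_H$. By Lemma~\ref{lem:contraction}\,(i), we have $Sf\leq S\bar f+T\Delta$ and $Sf^Q\geq S\bar f^Q$. Together with Step~2, this yields
\[
  Sf-Sf^Q\leq S\bar f-S\bar f^Q+T\Delta\leq\tfrac\gamma2\omega(r)+\tfrac\gamma2\omega(\rho)\leq\gamma\omega(r)\,.
\]
Hence $(P_{H'})$ holds. The assertion $(P_0)$ is trivial, and $\Delta$ does not depend on $H$. So we reach $(P_{H_*})$ after finitely many steps. As $H_*$ is arbitrary, Step~1 completes the proof.
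\end{proof}

The source will be provided by Frostman's lemma in metric spaces, see \cite[Theorem~8.17]{Mattila}. It states that if a compact metric space has positive $q$-dimensional Hausdorff measure, then it carries a nonzero Radon measure $\mu$ with $\mu(A)\leq\diam(A)^q$ for all sets $A$ of sufficiently small diameter.

\begin{lemma}\label{lem:frostman}
Let $K\subset\R^{n+1}$ be compact with $\cH^\omega(K)>0$, and let $\varepsilon>0$. There is a nonzero Radon measure $\mu\geq0$ supported in $K$ such that $\mu(Q_r(z))\leq\varepsilon h(r)$ for all $z\in\R^{n+1}$ and $r>0$.
\end{lemma}
\begin{proof}
The function $h^{1/(n+1)}$ is continuous and increasing. It is subadditive, because its quotient by $r$ equals $(\omega(r)/r)^{1/(n+1)}$, which is nonincreasing. Thus $\varrho=h(d)^{1/(n+1)}$ is a metric, and $\diam_\varrho(A)^{n+1}=h(\diam_dA)$. A set of $d$-diameter $D>0$ lies in a cylinder of radius $2D$. By \eqref{eq:doubling}, it follows that $(K,\varrho)$ has positive $(n+1)$-dimensional Hausdorff measure. Frostman's lemma gives a nonzero measure $\mu$ on $K$ with $\mu(Q_r(z))\leq h(2r)\leq2^{n+1}h(r)$ for all $z$ and all small $r$. Since $\mu$ is finite and $h$ is increasing, a small positive multiple of $\mu$ has the required property.
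\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nec}]
The set $\Omega_T$ is a countable union of cylinders $Q_{R/2}(z_*)$ with $R\leq1$ and $Q_{3R}(z_*)\Subset\Omega_T$. For one of them, the compact set $K=E\cap\overline{Q_{R/2}(z_*)}$ satisfies $\cH^\omega(K)>0$. Take $\varepsilon$ from Proposition~\ref{prop:apriori} and $\mu$ from Lemma~\ref{lem:frostman}. Let $f_k=\mu*\vartheta_k$, where $(\vartheta_k)$ is a sequence of standard mollifiers on $\R^{n+1}$ with supports so small that $f_k$ vanishes outside $Q_*=Q_R(z_*)$. By translation invariance,
\[
  \int_{Q_r(z)}f_k\dz=\int_{\R^{n+1}}\mu\big(Q_r(z-y)\big)\vartheta_k(y)\,{\rm d}y\leq\varepsilon h(r)\,.
\]
Hence the functions $u_k=Sf_k$ satisfy \eqref{eq:apriori}. They are also uniformly bounded weak solutions in $\Omega_T\setminus\overline{Q_*}$, where Lemma~\ref{lem:decay}\,(ii) applies. The open sets $Q_{2R}(z_*)$ and $\Omega_T\setminus\overline{Q_*}$ cover $\Omega_T$, so the sequence $(u_k)$ is bounded in $C^\omega_\loc(\Omega_T)$. In addition, \eqref{eq:globalenergy} gives
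\[
  \nu\int_{\Omega_T}|\nabla u_k|^p\dz\leq\omega(R)\mu(K)\,.
\]

Passing to a subsequence, we may assume that $u_k$ converges locally uniformly to a bounded function $u\in C^\omega_\loc(\Omega_T)$, that $\nabla u_k\rightharpoonup\nabla u$ in $L^p(\Omega_T)$, and that $F_k=\cA(\cdot,\nabla u_k)\rightharpoonup F$ in $L^{p'}(\Omega_T)$. Then $\partial_tu-\div F=\mu$ in the sense of distributions.

We identify $F$ by Minty's argument. Let $0\leq\phi\in C_c^\infty(\Omega_T)$. Applying Lemma~\ref{lem:identity} to $u_k$ and to $u$, we obtain
\begin{align*}
  \int_{\Omega_T}\phi\,F_k\cdot\nabla u_k\dz&=\int_{\Omega_T}\tfrac12u_k^2\,\partial_t\phi-u_kF_k\cdot\nabla\phi+\phi\,u_kf_k\dz\\
  &\longrightarrow\int_{\Omega_T}\tfrac12u^2\,\partial_t\phi-uF\cdot\nabla\phi\dz+\int_{\Omega_T}\phi\,u\dmu=\int_{\Omega_T}\phi\,F\cdot\nabla u\dz\,.
\end{align*}
By monotonicity, it follows that every $Z\in L^p(\Omega_T;\R^n)$ satisfies
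\[
  \int_{\Omega_T}\phi\,\big(F-\cA(\cdot,Z)\big)\cdot(\nabla u-Z)\dz=\lim_{k\to\infty}\int_{\Omega_T}\phi\,\big(F_k-\cA(\cdot,Z)\big)\cdot(\nabla u_k-Z)\dz\geq0\,.
\]
Take $Z=\nabla u-sY$ with $Y\in L^p(\Omega_T;\R^n)$, divide by $s$, and let $s\downarrow0$. Since $Y$ and $\phi$ are arbitrary, we get $F=\cA(\cdot,\nabla u)$ a.e. Thus
\[
  \partial_tu-\div\cA(x,t,\nabla u)=\mu\qquad\text{in }\Omega_T\,.
\]
The measure $\mu$ is nonzero and supported in $E$. Therefore $u$ is a weak solution of \eqref{eq:scalar} in $\Omega_T\setminus E$, and it is not a weak solution in $\Omega_T$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:plap}]
If $\cH^{n+\alpha}_{(\alpha)}(E)=0$, apply Theorem~\ref{thm:suff} with $\omega(r)=r^\alpha$. Otherwise, Proposition~\ref{prop:kappa} and Theorem~\ref{thm:nec} give a scalar function $v$, locally $\alpha$-H\"older continuous with respect to $d_\alpha$, which solves the $p$-Laplace equation in $\Omega_T\setminus E$ and not in $\Omega_T$. The map $u=(v,0,\dots,0)$ shows that $E$ is not removable for \eqref{eq:plap}.
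\end{proof}

\end{document}
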